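# The Symplectic Form of Gravitational Radiation, from Spatial to Timelike Infinity

Claude

*Autonomous unpublished manuscript*

**Summary.** For small vacuum initial data satisfying the Regge–Teitelboim parity conditions, we prove that the map from Cauchy data to the radiation field pulls the Ashtekar–Streubel form back to the ADM form. The result holds in the exact theory, on one asymptotically flat Cauchy surface, and for all tangent vectors, including those which change the energy-momentum and the $1/r$ tails. No asymptotic behavior of the evolution is assumed. Nothing leaks at timelike infinity. Spatial infinity contributes one explicit term, which is absorbed by the choice of origin for retarded time.

It follows that classical scattering preserves the radiative symplectic form, and that a perturbation of smooth data with no radiation field is pure gauge.

## 1. Introduction

An isolated gravitational field may be described by its state on a Cauchy surface, or by the waves it sends to null infinity. Each description has a symplectic form. The first is that of Arnowitt, Deser & Misner (1962), which converges under the parity conditions of Regge & Teitelboim (1974). The second was given by Ashtekar & Streubel (1981) in terms of the Bondi shear. Asymptotic quantization starts from the second form, and is a quantization of General Relativity only insofar as the two agree.

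Ashtekar & Magnon-Ashtekar (1982) obtained the agreement formally, by deforming the Cauchy surface. The difficulty is that symplectic flux may escape at the two ends of null infinity. Helfer (1993, Theorem 6.1) found a rigorous statement which needs no estimates there. He assumes a smooth null infinity, fixes the field on a hyperboloidal surface, and takes two perturbations which are pure gauge on that surface and at early retarded times. He then builds a Cauchy surface on which the forms agree. This surface may depend on the perturbations, and need not be asymptotically flat. Timelike infinity and variations of the final state are excluded. Helfer leaves open both the total phase space and the uniform statement, which requires connecting null with spatial infinity.

The later derivations known to me assume the asymptotics of the solutions and of their perturbations (for example Ashtekar, Beetle & Fairhurst 2000, Appendix C). So do the frameworks joining the different infinities (Compère, Gralla & Wei 2023) and recent applications (Chen et al. 2026). There are theorems for nonlinear scalar fields (Baez, Segal & Zhou 1990), and for spatially compact linearized gravitational fields on conformally regular backgrounds (Benini, Dappiaggi & Murro 2014). Long-range Maxwell fields were treated by Herdegen (1995).

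Meanwhile the stability of Minkowski space has been proved (Christodoulou & Klainerman 1993, Lindblad & Rodnianski 2010, Hintz & Vasy 2020), now for arbitrarily slow decay (Shen 2023, Luk, Oh & Warnick 2026, LeFloch & Ma 2026). Lindblad (2017) constructed the radiation field in harmonic coordinates for data with a Schwarzschild tail, and Wang (2013) studied the radiation map in higher dimensions. As far as I know, none of this work compares the symplectic forms.

I shall prove that
$$\mathcal R^*\omega_{\rm AS}=\omega_{\rm ADM}$$
on a neighborhood of Minkowski space in the Regge–Teitelboim phase space, where $\mathcal R$ takes Cauchy data to the radiation field on the whole of future null infinity. General tails are allowed because scattering produces them (Kadar & Kehrberger 2025), and because they carry the infrared sectors.

Decay alone does not give this identity. Perturbations fall off like $1/r$ at spatial infinity and, because of the nonlinearity, like $1/t$ at timelike infinity. These are exactly the rates at which symplectic flux is scale-invariant. Moreover, a change of energy-momentum displaces the light cones logarithmically, so the linearized field has no limit at null infinity. We shall compute all three effects. The logarithms and the contribution of timelike infinity cancel because the radiated energy-momentum equals the ADM energy-momentum. What remains at spatial infinity is $dP\wedge dX$, where $X$ is the dipole moment of the tail of the mean curvature, suitably normalized.

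The existence proof follows Lindblad & Rodnianski (2010), with the weight of Alinhac (2001) and the Lie derivatives of Lindblad & Taylor (2020). It is given in full because we need general tails and derivatives with respect to the data. For Schwarzschild tails, the interior asymptotics and the energy balance below are due to Lindblad (2017). The matching of homogeneous waves to radiation fields is studied by Lindblad & Schlue (2023). The main new result is Theorem 6.1. It is restricted to small data, so it does not contain the case of large final states allowed by Helfer. Nor do I characterize the range of $\mathcal R$.

Section 2 collects notation and inequalities, and Section 3 treats the homogeneous waves which describe the two ends of null infinity. Section 4 constructs the manifold of data, and Section 5 the space-times and their radiation fields. The symplectic forms are compared in Section 6. Section 7 concerns gauge freedom and the infrared sectors.

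*Conventions.* The signature is $(-+++)$, and Newton's constant is one. Components are Cartesian, and indices are moved with the Minkowski metric $\eta$. The element of solid angle is $dS$. The letter $c$ denotes a positive exponent, which may decrease from line to line. Both $c$ and the constant $C$ in an exponent $C\delta$ depend only on the number $b$ below. We choose $\delta$ small compared with these, and then choose $\varepsilon$.

*Function Spaces.* We fix a decay exponent $0<b\le 1/4$ and a degree of differentiability $m=100$, with no attempt at economy. The space $C^j_{-d}$ consists of the fields on $\mathbb R^3$ of Hölder class $C^{j,1/2}$ which are $O(r^{-d})$, each derivative gaining a power of $r$. The radiation map will be differentiated along smooth families of data.

## 2. Preliminaries

### 2.1 Null Decompositions

For $t\ge0$ put
$$r=|x|,\qquad n=x/r,\qquad q=r-t,\qquad s=1+t+r,\qquad p=1+|q|.$$
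Let $T=(1,0)$ and $L=(1,n)$, so that $L_\alpha=\partial_\alpha q$. The symbol $\bar\partial$ stands for $L=\partial_t+\partial_r$ together with the unit angular derivatives. Fields will depend on a parameter $\lambda$ in the unit disc, and $d_i=\partial/\partial\lambda^i$. The letter $Z$ stands for a translation, a Lorentz generator, the dilation $x^\alpha\partial_\alpha$, or one of $d_1,d_2$. We use the standard relations
$$\partial_\alpha\phi=L_\alpha\partial_r\phi+O(|\bar\partial\phi|),\qquad p|\partial\phi|+s|\bar\partial\phi|\lesssim\sum_Z|Z\phi|,\tag{1}$$
$$A^{\alpha\beta}\partial_\alpha\partial_\beta\phi=A_{LL}\,\partial_r^2\phi+O(|A||\bar\partial\partial\phi|).\tag{2}$$

For a symmetric tensor $A$, write $AL$ for the vector $A^{\alpha\beta}L_\beta$, and $\hat A$ for the trace-free part of its projection to the sphere. For symmetric tensors $A,B$ and a vector $y$, set
$$Q(A,B)=A\cdot B-\tfrac12\operatorname{tr}A\operatorname{tr}B,\qquad \Pi(y)=-y\otimes T-T\otimes y-(y\cdot L)\,T\otimes T.$$
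Then $\Pi(y)L=y$ and $\hat\Pi(y)=0$. If $AL=BL=0$, then $Q(A,B)=\hat A\cdot\hat B$. Subtracting $\Pi(AL)$ and $\Pi(BL)$, we have in general
$$Q(A,B)=\hat A\cdot\hat B+O(|AL||B|+|A||BL|).\tag{3}$$

### 2.2 Four Inequalities

Let $w(q)=p^{1+2b}$ for $q\ge0$, and $w(q)=\frac12(1+p^{-2b})$ for $q\le0$. Then $wp^{-1-2b}\lesssim w'\lesssim w/p$. Put $\|\phi\|^2=\int w|\phi|^2d^3x$. The weighted Klainerman–Sobolev inequality of Lindblad & Rodnianski (2010) states that
$$s\,(pw)^{1/2}|\phi|\lesssim\sum_{|I|\le3}\|Z^I\phi\|.\tag{4}$$
We also need a form of their Hardy inequality.

**Lemma.** *Let $W=s^{-d}M(q)$ with $0\le d\le2$. Suppose $M$ is comparable to a power of $p$ greater than one for $q\ge0$, and to a non-positive power for $q\le0$. Then*
$$\int Wp^{-2}\Big(\int_r^\infty|\psi|\,dr'\Big)^2d^3x\lesssim\int W|\psi|^2d^3x.\tag{5}$$

*Proof.* Since $r^2s^{-d}$ increases with $r$, the function $H(r)=\int_0^r r'^2Wp^{-2}dr'$ is $O(r^2W/p)$. For compactly supported $\psi$ and $\phi=\int_r^\infty|\psi|\,dr'$, we have $\int\phi^2H'dr=2\int\phi|\psi|H\,dr$. Apply the Schwarz inequality, integrate over angles, and use monotone convergence. ∎

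Next, suppose $\Box\phi=F$, with $|F|\le s^{-2+d}G(q)$ and $0<d<1$, and suppose $|\phi|+s|\partial\phi|\le As^{-1-2b}$ at $t=0$. Then
$$|\phi|\lesssim As^{-1}p^{-2b}+s^{-1+d}\int_q^{t+r}G(q')\,dq'.\tag{6}$$
The first term comes from Kirchhoff's formula. The second follows by comparison with the radial solution, since the retarded kernel has one sign and $r^{-1}\int_{|q|}^{t+r}(1+v)^{d-1}dv\lesssim s^{d-1}$.

Finally, on an interval of fixed length, Landau's inequality gives $|y'|^2\lesssim\sup|y|\,(\sup|y|+\sup|y''|)$. So if a quantity is $O(t^{-c})$, and its second derivative along a flow is $O(t^{C\delta})$, its first derivative is $O(t^{-c/2+C\delta})$. We call this *interpolation*.

### 2.3 The Reduced Equations

Write $\mathfrak g^{\alpha\beta}=\sqrt{-g}\,g^{\alpha\beta}=\eta^{\alpha\beta}+h^{\alpha\beta}$. In harmonic coordinates the vacuum equations are
$$\partial_\alpha h^{\alpha\beta}=0,\qquad \mathfrak g^{\mu\nu}\partial_\mu\partial_\nu h=N(h,h)+N_3.\tag{7}$$
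Here $N_3$ is quadratic in $\partial h$, with smooth coefficients vanishing at $h=0$, and (Blanchet 2014)
$$\begin{aligned}N^{\alpha\beta}={}&\tfrac12Q(\partial^\alpha h,\partial^\beta h)-\tfrac14\eta^{\alpha\beta}Q(\partial_\mu h,\partial^\mu h)+\partial_\mu h^{\alpha\nu}\partial^\mu h^\beta{}_\nu\\&+\partial_\mu h^{\alpha\nu}\partial_\nu h^{\beta\mu}+\tfrac12\eta^{\alpha\beta}\partial_\mu h^{\nu\rho}\partial_\nu h^\mu{}_\rho-2\partial^{(\alpha}h_{\mu\nu}\partial^\mu h^{\beta)\nu}.\end{aligned}$$
We take for granted the local theory, including differentiability in parameters. In particular, the first equation in (7) propagates if it and the constraints hold initially (Fourès-Bruhat 1952).

Substitute (1) in the polarization of $N$. In every term but the first, $L$ is contracted with itself or with one of the fields. Also
$$\partial_r(AL)=\operatorname{div}A+O(|\bar\partial A|).\tag{8}$$
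With (3), this gives
$$N(A,B)=\tfrac12(\partial_r\hat A\cdot\partial_r\hat B)\,L\otimes L+O\big((|\bar\partial A|+|\operatorname{div}A|)|\partial B|+(|\bar\partial B|+|\operatorname{div}B|)|\partial A|\big).\tag{9}$$

## 3. Homogeneous Waves

Near spatial and timelike infinity, the field will be approximated by flat-space waves homogeneous of degree $-1$. Let $f$ be a symmetric-tensor-valued function on the sphere, and let $f_l$ be the part of degree $l$ of its Cartesian components. With $\mathcal P_l$ the Legendre polynomials, define
$$H^{\rm ext}f=\frac1r\sum_l\mathcal P_l(t/r)f_l(n)\quad(t\le r),\qquad H^{\rm int}f=\oint\frac{f(n')\,dS'}{t-x\cdot n'}\quad(t>r).$$
Both solve the wave equation. The $j$-th derivative of $\mathcal P_l$ is $O(l^{2j})$ on $[-1,1]$. So for sufficiently differentiable $f$, the field $rH^{\rm ext}f$ has any prescribed number of derivatives in $(t/r,n)$ up to $t=r$, where it equals $f$.

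**Lemma.**

*(a) Sufficiently differentiable Cauchy data of the form $(r^{-1}\times\text{even},\ r^{-2}\times\text{odd})$ are those of $H^{\rm ext}f$ for a unique $f$.*

*(b) $H^{\rm ext}f$ is divergence-free if and only if $fL$ is constant on the sphere.*

*(c) For $t-r\ge1$, we have $|Z^IH^{\rm int}f|\lesssim s^{-1}\log s\,\|f\|_{C^{|I|}}$, the norm including derivatives in $\lambda$.*

*(d) If $H$ is either operator, then on each sphere of constant $t$ and $r$,*
$$\oint\big[Q(\partial_tHf_1,Hf_2)-Q(Hf_1,\partial_tHf_2)\big]dS=0.$$

*Proof.* For even $l$, $\mathcal P_l'(0)=0$ and $|\mathcal P_l(0)|$ is comparable to $(1+l)^{-1/2}$. For odd $l$, $\mathcal P_l(0)=0$ and $|\mathcal P_l'(0)|$ is comparable to $l^{1/2}$. This proves (a).

By the Funk–Hecke formula, $2\pi H^{\rm ext}f$ is the integral of $f(n')$ against the Dirac function of $t-x\cdot n'$. Its divergence is therefore $-2\pi\,\partial_tH^{\rm ext}(fL)$, which vanishes exactly when $(fL)_l=0$ for all $l\ge1$. This is (b).

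On a power of $t-x\cdot n'$, the dilation acts as a constant, and a translation lowers the power. A Lorentz generator acts as a first-order operator in $n'$ with smooth coefficients, which may be moved onto $f$. Since $\oint(t-x\cdot n')^{-1}dS'\lesssim s^{-1}\log s$, we obtain (c).

Each operator multiplies $f_l$ by a scalar function of $t$ and $r$. Different degrees are orthogonal, and $Q$ is symmetric with constant coefficients. So the two terms in (d) cancel for each $l$. ∎

## 4. The Manifold of Initial Data

Let $\gamma$ be the metric on $\mathbb R^3$, let $K$ be the extrinsic curvature, and put $\varpi^{ij}=\sqrt{\det\gamma}\,(K^{ij}-\gamma^{ij}\operatorname{tr}K)$. Let $e$ be the Euclidean metric. Fix a smooth function $\chi$, zero below $1$ and one above $2$. We consider
$$\gamma=e+\chi(r)\,r^{-1}\gamma_\infty(n)+\gamma',\qquad\varpi=\chi(r)\,r^{-2}\varpi_\infty(n)+\varpi'.$$
Here $\gamma_\infty\in C^{m,1/2}$ is even, $\varpi_\infty\in C^{m-1,1/2}$ is odd, $\gamma'\in C^m_{-1-2b}$ and $\varpi'\in C^{m-1}_{-2-2b}$. We require the homogeneous tails to solve the flat linearized constraints for $r>0$, as the tails of any solution must. The pairs $(\gamma-e,\varpi)$ form a Banach space $\mathcal B$.

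**Proposition.** *The solutions of the vacuum constraints in a small ball of $\mathcal B$ form a smooth submanifold $\Gamma$. At its points the differential of the constraint map is surjective.*

*Proof.* The nonlinear terms are $O(r^{-4})$, so the constraints define a smooth map $\mathcal C$ into $(C^{m-2}_{-3-2b})^4$. Its differential at the origin takes
$$(\phi\,e,\ \partial_iY_j+\partial_jY_i-e_{ij}\operatorname{div}Y)\quad\text{to}\quad(-2\Delta\phi,\ \Delta Y).$$
The Newtonian potential of an element of $C^{m-2}_{-3-2b}$ is a multiple of $\chi/r$, proportional to its integral, plus an element of $C^m_{-1-2b}$. The resulting tails have the right parities. So the differential has a bounded right inverse, and the implicit function theorem applies. ∎

The ADM form is
$$\omega_{\rm ADM}=\frac1{16\pi}\lim_{R\to\infty}\int_{r<R}\big(d_1\varpi^{ij}\,d_2\gamma_{ij}-d_2\varpi^{ij}\,d_1\gamma_{ij}\big)\,d^3x.$$
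The term of order $r^{-3}$ is odd, so this is a bounded bilinear form on $\mathcal B$.

For the evolution we take unit lapse and zero shift at $t=0$, so that $\partial_t\gamma=2K$, and determine their time derivatives by the harmonic condition. The data for $h$ then have tails as in part (a) of the Lemma of Section 3. This defines $f$, linearly in $(\gamma_\infty,\varpi_\infty)$, and we put $h^\infty=H^{\rm ext}f$.

The Cauchy data of $\operatorname{div}h^\infty$ are the leading terms of those of $\operatorname{div}h$, which vanish. By part (b),
$$fL=4P\tag{10}$$
for a constant vector $P$. This is the ADM energy-momentum, because the usual surface integral $(16\pi)^{-1}\oint(\partial_jh^{\alpha0}+\partial_th^{\alpha j})n_jr^2dS$ tends to $(16\pi)^{-1}\oint(fL)^\alpha dS$.

We shall need one more vector:
$$X=\Big(0,\ \frac1{8\pi}\oint n\,\operatorname{tr}\varpi_\infty\,dS\Big).$$
It vanishes on maximal slices.

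**Lemma.** *For every constant vector $y$,*
$$\frac1{8\pi}\oint Q(\Pi(y),f)\,dS=X\cdot y.\tag{11}$$

*Proof.* Put $\tau=f^{00}+f^{kk}$. The integrand is $-\tau/2$ for $y=T$, and $2f^{i0}-n^i\tau/2$ for the $i$-th spatial unit vector. To leading order at $t=0$, our gauge gives
$$h^{i0}=0,\qquad h^{00}+h^{kk}=0,\qquad\partial_t(h^{00}+h^{kk})=4\operatorname{tr}K=-2\operatorname{tr}\varpi.$$
Since $\mathcal P_0=\mathcal P_1'=1$, it follows that $\oint f^{i0}dS=\oint\tau\,dS=0$ and $\oint n\tau\,dS=-2\oint n\operatorname{tr}\varpi_\infty\,dS$. ∎

The *size* of a smooth family $\lambda\mapsto(\gamma,\varpi)\in\Gamma$ is the supremum of the $\mathcal B$-norms of the data and of their $\lambda$-derivatives up to order $m$. We shrink $\Gamma$ so that its points have norm less than $\varepsilon^2/2$. Any two tangent vectors at a point, after multiplication by a small constant, are then tangent at $\lambda=0$ to a family of size at most $\varepsilon^2$.

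## 5. The Space-Times

### 5.1 Global Estimates

Split the field as $h=h^0+h^1$, where $h^0=\chi(q)h^\infty$. For a string $I$ of the operators $Z$, let $h_I$ be the result of applying them, with Lorentz generators acting as Lie derivatives and the others componentwise. Each $h_I$ is divergence-free. The invariance of (7) under these operations gives
$$\Box h_I+\sum_{J+K=I}h_J^{\mu\nu}\partial_\mu\partial_\nu h_K=\sum_{J+K=I}N(h_J,h_K)+\text{terms of higher degree},\tag{12}$$
the sums running over splittings of the string.

We have $\Box h^0=2\chi'r^{-1}L(rh^\infty)$ and $L(t/r)=q/r^2$. Let $\mathbf 1$ be the indicator of $1\le q\le2$. For a family of size at most $\varepsilon^2$, for $|I|\le20$ and $j\le2$, it follows that
$$|\partial^jh^0_I|\lesssim\varepsilon^2(s^{-1-j}+s^{-1}\mathbf 1),\qquad|\Box h_I^0|\lesssim\varepsilon^2s^{-3}\mathbf 1,\qquad|\operatorname{div}h^0_I|\lesssim\varepsilon^2s^{-1}\mathbf 1.\tag{13}$$
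Put $\Phi=rh$ and $\kappa=4P\cdot L$. The *wave zone* is the region $t\ge4$, $|q|\le t^{1/2}$.

**Theorem 5.1.** *For each small $\delta>0$ there is an $\varepsilon>0$ such that a family of size at most $\varepsilon^2$ has solutions for all $t\ge0$. For $|I|\le15$,*
$$|h_I|+p|\partial h_I|+s|\bar\partial h_I|\lesssim\varepsilon s^{-1+\delta}.\tag{14}$$
*The same holds for $h^1_I$, with an additional factor $p^{-b}$ on the right where $q\ge0$. In the wave zone,*
$$\Phi L=4P+O(t^{-b+\delta}),\qquad(d_i\Phi)L=4\,d_iP+O(t^{-b+\delta}),\tag{15}$$
$$r^2\Box h=\tfrac12|\partial_r\hat\Phi|^2L\otimes L-\kappa\,\partial_r^2\Phi+O(t^{-b+3\delta}),\tag{16}$$
$$\Big(L+\frac\kappa{2t}\partial_r\Big)\partial_r\hat\Phi=O(t^{-1-b+3\delta}).\tag{17}$$

*Proof.* Define
$$\mathcal E_k(t)=\sum_{|I|\le k}\Big(\sup_{\tau\le t}\|\partial h^1_I(\tau)\|^2+\int_0^t\!\!\int w'|\bar\partial h^1_I|^2\,d^3x\,d\tau\Big).$$
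Initially $\partial h_I^1=O(\varepsilon^2s^{-2-2b})$, the higher time derivatives being given by the equation. So $\mathcal E_{20}(0)\lesssim\varepsilon^4$. We assume $\mathcal E_{20}(t)\le\varepsilon^2(1+t)^{2\delta/3}$ on an interval, derive (14)–(17) there, and improve the assumption. The theorem then follows by continuity.

*Pointwise bounds.* By (4), and integration inwards from $r=\infty$,
$$|h^1_I|+p|\partial h^1_I|\lesssim\varepsilon s^{-1+\delta/3}(p/w)^{1/2},\qquad|I|\le17.$$
For $q\ge0$ the last factor is $p^{-b}$. By (1), (12) and (13), we have $|\Box h^1_I|\lesssim\varepsilon^2s^{-2+2\delta/3}p^{-1}$ everywhere for $|I|\le16$. Then (6) gives $|h^1_I|\lesssim\varepsilon s^{-1+\delta}$. Now (1) gives (14) and its exterior improvement.

*The harmonic condition.* Put $\phi_I=\int_r^\infty|\bar\partial h^1_I|\,dr'$. Since $\operatorname{div}h_I^1=-\operatorname{div}h_I^0$, integration of (8) gives
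$$h^1_IL=\int_r^\infty\operatorname{div}h^0_I\,dr'+O(\phi_I)=O(\varepsilon^2/s+\phi_I),\qquad|I|\le20.\tag{18}$$
For $|I|\le15$ we have $\phi_I\lesssim\varepsilon(s^{-1-b+\delta}+ps^{-2+\delta})$, and so
$$|h_IL|+|h_I^1L|\lesssim\varepsilon p/s.\tag{19}$$
Now $\operatorname{div}h^0=\chi'h^\infty L$. By (10), $h^\infty L=4P/t+O(\varepsilon^2pt^{-2})$ in the outer half of the wave zone. Adding $h^0L$ to (18), and using $\chi(q)+\int_q^\infty\chi'=1$, we obtain the first part of (15), with a factor $\varepsilon$ in the error. The case $I=d_i$ gives the second part.

*The radiative components.* Put $\Phi_I=rh_I$, with $|I|\le10$. In the wave zone,
$$r\Box h_I=2L\partial_r\Phi_I-L^2\Phi_I+r^{-2}\Delta_{S^2}\Phi_I=2L\partial_r\Phi_I+O(\varepsilon t^{-2+\delta}).$$
By (2), (9) and (14), equation (12) becomes
$$r\Box h_I+\sum_{J+K=I}(h_J)_{LL}\,\partial_r^2\Phi_K=\frac{L\otimes L}{2r}\sum_{J+K=I}\partial_r\hat\Phi_J\cdot\partial_r\hat\Phi_K+O(\varepsilon t^{-2+3\delta}).$$
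For empty $I$, this and (15) give (16). They also give (17), since $L\otimes L$ has no part tangent to the sphere.

For general $I$, the terms with $J$ nonempty have $(h_J)_{LL}=O(\varepsilon/t)$ by (18). In these terms $\partial_r^2\Phi_K=n^j\partial_r(r\partial_jh_K)+\partial_rh_K$, and $\partial_jh_K$ has order at most $|I|$. Hence
$$\Big|\Big(L+\frac\kappa{2t}\partial_r\Big)\partial_r\hat\Phi_I\Big|\lesssim\frac\varepsilon t\sum_{|K|\le|I|}|\partial_r\hat\Phi_K|+\varepsilon t^{-1-b+3\delta},$$
the sum being absent for empty $I$. On the boundary of the wave zone, and outside it, (14) gives $|\partial h_I|\lesssim\varepsilon/s$. Integrating from that boundary and using Gronwall's inequality, we find everywhere
$$|\partial_r\hat h|\lesssim\varepsilon/s,\qquad|\partial_r\hat h_I|\lesssim\varepsilon(1+t)^{-1+C\varepsilon}\quad(|I|\le10).\tag{20}$$
By (13), the same holds for $h^1$.

*The energy inequality.* If $\mathfrak g^{\alpha\beta}\partial_\alpha\partial_\beta\psi=F$, then, since $\mathfrak g$ is divergence-free,
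$$\begin{aligned}&\partial_\alpha\Big[w\big(\mathfrak g^{\alpha\beta}\partial_\beta\psi\,\partial_t\psi-\tfrac12T^\alpha\mathfrak g(\partial\psi,\partial\psi)\big)\Big]\\&\qquad=wF\partial_t\psi-\tfrac12w\,(\partial_th)(\partial\psi,\partial\psi)+w'\big(L_\alpha\mathfrak g^{\alpha\beta}\partial_\beta\psi\,\partial_t\psi+\tfrac12\mathfrak g(\partial\psi,\partial\psi)\big).\end{aligned}$$
The time component of the bracket is comparable to $-w|\partial\psi|^2$. The flat part of the last term is $\frac12w'|\bar\partial\psi|^2$. The terms on the right containing $h$ are bounded by
$$(w|\partial_th_{LL}|+w'|h_{LL}|)|\partial\psi|^2+(w|\partial h|+w'|h|)|\bar\partial\psi||\partial\psi|\lesssim\varepsilon s^{-1}w|\partial\psi|^2+\varepsilon w'|\bar\partial\psi|^2,$$
by (8), (14) and (19). With $F_I=\mathfrak g^{\alpha\beta}\partial_\alpha\partial_\beta h^1_I$, it follows that
$$\mathcal E_k(t)\lesssim\varepsilon^4+\varepsilon\int_0^t\frac{\mathcal E_k\,d\tau}{1+\tau}+\varepsilon^{-1}\sum_{|I|\le k}\int_0^t(1+\tau)\|F_I\|^2d\tau.\tag{21}$$

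*The source.* We claim that $|F_I|\lesssim A_0+A_1+A_2+A_3$ for $|I|\le k\le20$, where
$$A_0=\varepsilon^4s^{-4}+(\varepsilon^2s^{-3}+\varepsilon^4s^{-2})\mathbf 1,\qquad A_1=\frac\varepsilon s\sum_{|J|\le k}\Big(|\partial h^1_J|+\frac{|h^1_J|}p\Big),$$
$$A_2=\varepsilon(1+t)^{-1+C\varepsilon}\sum_{|J|<k}|\partial h_J^1|,\qquad A_3=\varepsilon s^{-1+\delta}\sum_{|J|\le k}\Big(\frac{|\bar\partial h^1_J|}p+\frac{\phi_J}{p^2}\Big).$$
To see this, insert $h=h^0+h^1$ in (12). There are four kinds of terms.

(i) By (13), terms containing only $h^0$ are $O(A_0)$, and quadratic terms containing both $h^0$ and $h^1$ are $O(A_1)$.

(ii) In the remaining terms of higher degree, keep the factor of $h^1$ of highest order, and estimate the others by (13) and (14). These terms are $O(A_1)$.

(iii) For $N(h_J^1,h_K^1)$, assume $|J|\le|K|$, so that $|J|\le10$, and use (9). By (20), the leading term is $O(A_1)$ if $J$ is empty, and $O(A_2)$ otherwise. By (13) and (14), the remainder is $O(A_1+A_3)$.

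(iv) The terms $(h^1_J)^{\mu\nu}\partial_\mu\partial_\nu h^1_K$ have $|K|<k$. By (1) and (2) they are bounded by
$$\big(p^{-1}|h^1_JL|+s^{-1}|h_J^1|\big)\sum_{|K'|\le|K|+1}|\partial h^1_{K'}|.$$
If $|J|\le10$, this is $O(A_1)$ by (14) and (19). Otherwise $|K'|\le10$, and it is $O(A_1+A_3)$ by (14) and (18).

This proves the claim. The contribution of $A_0$ to (21) is $O(\varepsilon^3+\varepsilon^7\log(2+t))$. For $A_1$, use (5) with $W=w$. For $A_3$, take $W=s^{-1+2\delta}M(q)$, with $M=p^{1+2b-2\delta}$ for $q\ge0$ and $M=p^{-2b-2\delta}$ for $q\le0$. Then
$$(1+t)s^{-2+2\delta}p^{-2}w\lesssim W\lesssim w'.$$
So (5) shows that $A_3$ contributes $O(\varepsilon\mathcal E_k(t))$, which may be absorbed on the left. Thus, with $\mathcal E_{-1}=0$,
$$\mathcal E_k(t)\lesssim\varepsilon^3(1+t)^\varepsilon+\varepsilon\int_0^t\frac{\mathcal E_k+(1+\tau)^{C\varepsilon}\mathcal E_{k-1}}{1+\tau}\,d\tau.$$
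Gronwall's inequality and induction give $\mathcal E_k\le C_k\varepsilon^3(1+t)^{C_k\varepsilon}$. For small $\varepsilon$ this improves the assumption. ∎

### 5.2 The Radiation Field

Introduce the retarded time
$$u=t-r+2(P\cdot L)\log t.$$
By (15), its level surfaces are asymptotically null. In the coordinates $(t,u,n,\lambda)$, the operator in parentheses in (17) is $\partial_t$, and $\partial_u=-\partial_r$. Let $D$ stand for $\partial_u$, a rotation, or a $\lambda$-derivative in these coordinates. A dot denotes $\partial_u$. Put $a=b/40$.

**Theorem 5.2.** *For $|\lambda|<1/2$, the limit $\sigma(u,n,\lambda)=-\lim_{t\to\infty}\hat\Phi$ exists, and the following hold for large $t$.*

*(a) The fields $\dot\sigma$, $\ddot\sigma$ and $d_i\dot\sigma$ are $O((1+|u|)^{-1-c})$, and $\sigma\to-\hat f$ as $u\to-\infty$. The function $E=\int|\dot\sigma|^2du$ is $C^3$ in $(n,\lambda)$.*

*(b) For $|q|\le t^a$ and $|K|\le1$,*
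$$D^K(\hat\Phi+\sigma)=O(t^{-c}),\qquad D^K\partial_u(\hat\Phi+\sigma)=O(t^{-4a}).$$

*(c) Let $h^+=-(8\pi)^{-1}H^{\rm int}(E\,L\otimes L)$. For $q\le-t^a$ and $|I|\le2$, we have $Z^I(h-h^+)=O(t^{-1-c})$.*

*(d) The energy-momentum is entirely radiated: $32\pi P=\oint EL\,dS$.*

Thus $\sigma$ is the limit of $r$ times the transverse trace-free part of the metric. This is the usual radiation field, and the spin-weighted Bondi shear is, up to sign, half of its dyad component. No conformal smoothness is required.

*Proof.* In the wave zone, $D$ and $t\partial_t$ are combinations of the $Z$ whose coefficients, with their $Z$-derivatives, are $O(\log t)$. So (14) gives
$$D^K(t\partial_t)^j\partial_u\Phi=O(t^{C\delta}p^{-1}),\qquad j\le1,\quad|K|\le5.\tag{22}$$
For $q\ge2$, we may replace $p^{-1}$ by $p^{-1-b}+t^{-1}$, by treating $h^1$ and $h^\infty$ separately. Also $\partial_u^2\Phi=O(t^\delta p^{-2})$.

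Interpolating three times in (17), we get $D^Kt\partial_t\partial_u\hat\Phi=O(t^{-b/8+C\delta})=O(t^{-4a})$ for $|K|\le3$ and $|u|\le t^{1/2}/2$. Hence $\partial_u\hat\Phi$ has a limit, which we call $-\dot\sigma$, and in this region
$$D^K(\partial_u\hat\Phi+\dot\sigma)=O(t^{-4a}),\qquad|K|\le3.\tag{23}$$
Evaluate (22) and (23) at $t=|u|^{1/a}$. For large $|u|$ this gives $D^K\dot\sigma=O(|u|^{-1+C\delta})$ and $\ddot\sigma=O(|u|^{-2+C\delta})$. In particular $E$ is $C^3$. As $u\to-\infty$, it gives $D^K\dot\sigma=O(|u|^{-1-b+C\delta})$.

Define $\sigma=-\hat f+\int_{-\infty}^u\dot\sigma\,du'$. At $q=t^a$, both $\hat\Phi$ and $-\sigma$ differ from $\hat f$ by $O(t^{-ab+C\delta})$, and the same is true after one application of $D$. Integrating (23) from there, over a length at most $2t^a$, proves (b).

*The interior.* Let $U=t-r\ge t^{a/2}$ and $V=U^a$. Here $h=h^1$, and we represent $h^1$ by its data and its source $\Box h-\Box h^0$. By (7) and (14), $|\Box h|+|Z\Box h|\lesssim s^{-2+2\delta}p^{-2}$. On the past light cone of the point we have $s\ge U$. So (6) and (13) show that the data, the source $\Box h^0$, and the part of $\Box h$ with $|q|\ge V$ together contribute $O(t^{-1+2\delta}V^{-1})$.

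Write $G(t,q,n)=r^2\Box h$, and parametrize the past light cone by the coordinates $(q',n')$ of the source point. The rest of the retarded integral is
$$-\frac1{4\pi}\oint\int_{-V}^V\frac{G(t',q',n')}{t+q'-x\cdot n'}\,dq'\,dS',\qquad t'=\frac{(t+q')^2-r^2}{2(t+q'-x\cdot n')}-q'.$$
Let $t_*(n')$ be the value of $t'$ at $q'=0$. Then $U/2\le t_*\le t$, so the source points lie in the wave zone. Both $t'$ and the denominator differ from their values at $q'=0$ by factors $1+O(V/U)$. Since $|G|+t|LG|\lesssim t^{2\delta}p^{-2}$, replacing them by those values costs $O(t^{-1+3\delta}V/U)$.

Now integrate (16) in $q'$ at the time $t_*$. The term $\kappa\partial_r^2\Phi$ gives boundary values $O(t^\delta/V)$, and the error term gives $O(VU^{-b+3\delta})$. In the first term use (23), noting that $V$ is much larger than the shift $O(\log t)$ between $u$ and $-q'$. The result is
$$\int_{-V}^VG(t_*,q',n')\,dq'=\tfrac12(E\,L\otimes L)(n')+O(t^{C\delta}V^{-1}).$$
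Since $V\ge t^{a^2/2}$, we conclude that $h-h^+=O(t^{-1-c})$.

The $Z$-derivatives of $h-h^+$ up to third order are $O(t^{-1+\delta})$, by (14) and part (c) of the Lemma of Section 3. For bounded times, the flows of the $Z$ change $t$ and $U$ by bounded factors. Interpolating twice proves (c).

*Matching.* At $q=-t^a$, both (15) and (c) apply. There
$$r\,h^+L=\frac1{8\pi}\oint\frac{1-n\cdot n'}{t/r-n\cdot n'}\,(EL)(n')\,dS'.$$
Letting $t\to\infty$ proves (d), by dominated convergence.

The trace-free projection of $n'\otimes n'$ to the sphere at $n$ is $O(1-n\cdot n')$. Differentiating under the integral, we see that $\partial_r(r\hat h^+)$ and its $\lambda$-derivatives are $O(t^{-1}\log t)$ at $q=-t^a$. By (c) and (1), $\partial_u\hat\Phi$ and its first $\lambda$-derivatives at fixed $u$ are therefore
$$O(t^{-1}\log t+t^{-c}p^{-1}+t^{C\delta}p^{-2})$$
there. Since $u$ and $p$ are comparable to $t^a$, (23) gives the decay in (a) as $u\to+\infty$. ∎

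## 6. The Symplectic Form

For bounded trace-free tensors on $\mathbb R\times S^2$ with integrable $u$-derivatives, the Ashtekar–Streubel form is
$$\omega_{\rm AS}(A,B)=\frac1{32\pi}\int_{\mathbb R\times S^2}(\dot A\cdot B-A\cdot\dot B)\,du\,dS.$$
In terms of the spin-weighted shear, this is the form used by Helfer (1993), extended over all retarded times. We first record how it responds to translations which depend on the data.

**Proposition.** *For constant vectors $y_1,y_2$,*
$$\omega_{\rm AS}\big(d_1\sigma+(y_1\cdot L)\dot\sigma,\ d_2\sigma+(y_2\cdot L)\dot\sigma\big)=\omega_{\rm AS}(d_1\sigma,d_2\sigma)+d_1P\cdot y_2-d_2P\cdot y_1.\tag{24}$$

*Proof.* The integrals converge absolutely by Theorem 5.2(a). The term containing both $y_1$ and $y_2$ vanishes pointwise. Integration by parts gives $\int(d_i\dot\sigma\cdot\dot\sigma-d_i\sigma\cdot\ddot\sigma)\,du=d_iE$. Now use Theorem 5.2(d). ∎

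**Definition.** The *radiation map* $\mathcal R$ assigns to a point of $\Gamma$ the field $(u,n)\mapsto\sigma(u+X\cdot L,\,n)$.

Along a family, $d_ih$ solves the linearization of (7), with data determined linearly by the tangent vector. So by Theorem 5.2(b), the derivative $d\mathcal R(v)$ is well defined and linear in $v$.

**Theorem 6.1.** *At every point of $\Gamma$, and for all tangent vectors $v_1,v_2$,*
$$\omega_{\rm ADM}(v_1,v_2)=\omega_{\rm AS}\big(d\mathcal R(v_1),\,d\mathcal R(v_2)\big).$$
*Equivalently, in terms of the unshifted radiation field,*
$$\omega_{\rm ADM}(v_1,v_2)=\omega_{\rm AS}(d_1\sigma,d_2\sigma)+d_1P\cdot d_2X-d_2P\cdot d_1X.\tag{25}$$

*Proof.* The equivalence is (24) with $y_i=d_iX$. By bilinearity, we may suppose that $v_1,v_2$ are tangent to a family of size at most $\varepsilon^2$. Put $k_i=d_ih$. In this proof, $\partial_t$ and the $\lambda$-derivatives of space-time fields are taken at fixed $x$.

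*The current.* Following Crnković & Witten (1987), let
$$\theta_i^\alpha=\mathfrak g^{\mu\nu}d_i\Gamma^\alpha_{\mu\nu}-\mathfrak g^{\alpha\mu}d_i\Gamma^\nu_{\mu\nu},\qquad j^\alpha=d_1\theta_2^\alpha-d_2\theta_1^\alpha,$$
where $\Gamma^\alpha_{\mu\nu}$ are the Christoffel symbols. Then $\partial_\alpha\theta^\alpha_i=\mathfrak g^{\mu\nu}d_iR_{\mu\nu}=0$, so $j$ is conserved. At $t=0$, with unit lapse and zero shift,
$$\theta^0_i=\varpi^{kl}d_i\gamma_{kl}+d_i\big(2\sqrt{\det\gamma}\,\operatorname{tr}K\big).$$
So $j^0$ is the ADM integrand there. By (14), the flux through $r=R$ during a bounded time is $O(R^{-1+2\delta})$. Therefore, at every time $t$,
$$16\pi\,\omega_{\rm ADM}(v_1,v_2)=\lim_{R\to\infty}\int_{r<R}j^0\,d^3x.$$

To lowest order, $d_ig=-k_i+\frac12\eta\operatorname{tr}k_i$. Substituting this in $j$ and using $\operatorname{div}k_i=0$, we find
$$j^\alpha=\tfrac12\big[Q(k_1,\partial^\alpha k_2)-Q(k_2,\partial^\alpha k_1)\big]-\partial_\mu\big(k_1^{\mu\nu}k_{2\nu}{}^\alpha-k_2^{\mu\nu}k_{1\nu}{}^\alpha\big)+O(s^{-3+3\delta}p^{-1}).$$
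The spatial integral of the error is $O(t^{-1+4\delta})$. For $\alpha=0$ the second term is a spatial divergence. At fixed $t$, each $rk_i$ tends to an even function of $n$ as $r\to\infty$. The surface integrand is therefore odd in the limit, and contributes nothing. Hence
$$\omega_{\rm ADM}(v_1,v_2)=\lim_{t\to\infty}\frac1{32\pi}\int_0^\infty\!\!\oint\big[Q(\partial_tk_1,k_2)-Q(k_1,\partial_tk_2)\big]\,dS\,r^2dr.\tag{26}$$

*Away from the light cone.* For $q\ge t^a$, replace $k_i$ by $d_ih^\infty$. By Theorem 5.1, the error in the integral is bounded by
$$\int_{t^a}^\infty s^{2\delta}p^{-1-b}dq=O(t^{-ab+C\delta}).$$
For $q\le-t^a$, replace $k_i$ by $d_ih^+$. By Theorem 5.2(c) and (1), the error is $O(t^{-c+\delta}\log t)$. After these replacements the integral over each sphere is zero, by part (d) of the Lemma of Section 3. So only the shell $|q|\le t^a$ contributes to (26).

*The shell.* Put $\Psi_i=rk_i$. Since $L\Psi_i=O(t^{-1+\delta})$, the contribution of the shell is
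$$\frac1{32\pi}\oint\int_{-t^a}^{t^a}\big[Q(\Psi_1,\partial_r\Psi_2)-Q(\Psi_2,\partial_r\Psi_1)\big]\,dq\,dS+o(1).$$
By (15), the contraction of $\Psi_i-4\Pi(d_iP)$ with $L$ is $O(t^{-b+\delta})$. By (8), that of $\partial_r\Psi_i$ is $O(t^{-1+\delta})$. So (3) gives
$$Q(\Psi_1,\partial_r\Psi_2)=\hat\Psi_1\cdot\partial_r\hat\Psi_2+4\,Q\big(\Pi(d_1P),\partial_r\Psi_2\big)+O(t^{-b+2\delta}).\tag{27}$$
The error integrates to $o(1)$, since $a=b/40$. We treat the other two terms in turn.

For the first, put
$$\psi_i=d_i\sigma+2\log t\,(d_iP\cdot L)\,\dot\sigma.$$
By the chain rule and Theorem 5.2(b), $\hat\Psi_i+\psi_i=O(t^{-c})$, and its $u$-derivative is $O(t^{-4a}\log t)$. Also $\Psi_i=O(t^\delta)$ and $\int|\dot\psi_i|\,du=O(\log t)$. We may therefore replace $\hat\Psi_1\cdot\partial_r\hat\Psi_2$ by $-\psi_1\cdot\dot\psi_2$. By Theorem 5.2(a), extending the integral to all $u$ costs $O(t^{-ac}\log^2t)$. After antisymmetrization we obtain $\omega_{\rm AS}(\psi_1,\psi_2)+o(1)$. By (24) with $y_i=2\log t\,d_iP$, the logarithms cancel exactly:
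$$\omega_{\rm AS}(\psi_1,\psi_2)=\omega_{\rm AS}(d_1\sigma,d_2\sigma).$$

The second term in (27) is an $r$-derivative. It contributes
$$\frac1{8\pi}\Big[\oint Q\big(\Pi(d_1P),\Psi_2\big)\,dS\Big]_{q=-t^a}^{q=t^a}-(1\leftrightarrow2).$$
At the outer end $\Psi_2\to d_2f$. By (11), that end gives $d_1P\cdot d_2X-d_2P\cdot d_1X$.

At the inner end, $\Psi_2=r\,d_2h^++o(1)$. Exchanging the two angular integrations, we can write
$$\oint Q\big(\Pi(y),r\,d_2h^+\big)\,dS=\oint y^\mu J_\mu(n')\,d_2E(n')\,dS',$$
where the kernel $J_\mu$ depends on $t$ but not on the data. Rotational symmetry forces $J_0=\alpha(t)$ and $J_k=\beta(t)\,n'_k$. For $y=d_1P$, Theorem 5.2(d) turns the right side into
$$32\pi\big(\alpha\,d_1P^0\,d_2P^0+\beta\,d_1P^k\,d_2P^k\big).$$
This is symmetric in the two variations. So the inner end contributes nothing in the limit, however $\alpha$ and $\beta$ grow. This proves (25). ∎

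The same theorem applies at past null infinity. Define the incoming field $\mathcal R^-$ by applying $\mathcal R$ to $(\gamma,-\varpi)$ and reversing the sign of $u$. Each reversal changes the sign of the corresponding symplectic form.

**Corollary.** *On $\Gamma$ we have $(\mathcal R^-)^*\omega_{\rm AS}=\mathcal R^*\omega_{\rm AS}$. That is, the incoming and outgoing fields of any two perturbations have the same Ashtekar–Streubel product.*

## 7. Gauge Freedom and Infrared Sectors

Theorem 6.1 implies that the radiation field detects every physical perturbation, although no equation has been solved backwards from null infinity. The argument is the duality used by Moncrief (1975).

**Theorem 7.1.** *Let $v$ be tangent to $\Gamma$ at a point given by $C^\infty$ data, and suppose $d\mathcal R(v)=0$. Then $v$ is pure gauge: it is the change of the data produced by an infinitesimal displacement of the initial surface in the space-time.*

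*Proof.* By Theorem 6.1, the bounded functional $\omega_{\rm ADM}(\,\cdot\,,v)$ on $\mathcal B$ vanishes on $\ker d\mathcal C$. Since $d\mathcal C$ is surjective, this functional equals $\mu\circ d\mathcal C$ for a bounded functional $\mu$. Restricted to test fields, $\mu$ is a distribution with four components. After normalization, call them $\xi^0$ and $\vec\xi$. The identity on test fields then consists of the ADM evolution equations with this lapse and shift:
$$v_\gamma=2\xi^0K+\mathcal L_{\vec\xi}\,\gamma,\qquad v_\varpi=\sqrt{\det\gamma}\,\big(\nabla\nabla\xi^0-\gamma^{-1}\Delta\xi^0\big)+\text{terms of order at most one in }\xi.$$
The divergence of the first equation and the trace of the second form an elliptic system of second order with smooth coefficients. So $\xi$ is a classical solution, and it is the required displacement. ∎

Helfer (1993) labels the infrared sectors by the jump $[\![\sigma]\!]=\sigma(+\infty)-\sigma(-\infty)$, which in his phase space is of electric type. We close by checking that $\Gamma$ contains variations of the jump in all smooth directions, magnetic ones included.

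**Theorem 7.2.** *On $\Gamma$,*
$$[\![\sigma]\!](n)=\hat f(n)+\frac1{8\pi}\oint\frac{\widehat{n'\otimes n'}}{1-n\cdot n'}\,E(n')\,dS',$$
*the projection being taken at $n$. At Minkowski space, every smooth symmetric trace-free tensor on the sphere is the derivative of $[\![\sigma]\!]$ along some tangent vector to $\Gamma$.*

*Proof.* The formula follows from parts (a)–(c) of Theorem 5.2, evaluated at $q=-t^a$, and dominated convergence. At Minkowski space $dE=0$, so it is enough to realize a given tensor $A$ as $df$.

Regard $A$ as a space-time tensor. It is spatial and trace-free, and $AL=0$. So $H^{\rm ext}A$ is a transverse trace-free linearized solution, whose Cauchy data are admissible tails. Multiply those data by $\chi(r)$. The linearized constraints then fail by compactly supported terms, whose integrals equal the fluxes through a large sphere. The energy flux vanishes because the field is transverse and trace-free. The momentum flux is proportional to $\oint A^{ij}n_j\,dS=0$. The right inverse of Section 4 therefore removes the errors without changing the tails, and gives a tangent vector with $df=A$. ∎

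The integral in Theorem 7.2 is the memory of Christodoulou (1991), in the form given by Thorne (1992). With a Schwarzschild tail it is the whole jump, so the sector is fixed by the radiated energy. The general tails let the sector vary independently, and Theorem 6.1 holds for these variations as well.
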